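\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\CR}{C_{\mathcal R}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\supnorm}[1]{\|#1\|_\infty}

\title{Infinite particle dynamics on the commutative resolvent algebra: a proof by compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of van Nuland and van de Ven that the dynamics of an infinite system of interacting classical oscillators acts on the commutative resolvent algebra, and restricts to a C*-dynamical system on a subalgebra. The free relative motion of each pair of particles is regarded as a point of a sphere, whose point at infinity switches off the force between them. By Banach's fixed point theorem, the deviation from free motion is a continuous function on the product of these spheres. This one fact yields the stability of the algebra, the thermodynamic limit and strong continuity. The proof needs weaker hypotheses than the original, and it also identifies the largest subalgebra on which the dynamics is strongly continuous.
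\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns countably many classical oscillators, labeled by a set $\Gamma$ and coupled in pairs. Their formal Hamiltonian is
\[
H(p,q)=\sum_{k\in\Gamma}\left(\frac{\|p_k\|^2}{2m_k}+\frac{\nu_k\|q_k\|^2}{2}\right)+\sum_{k,l\in\Gamma}V_{kl}(q_k-q_l).
\]
The masses $m_k$, the force constants $\nu_k$ and the potentials $V_{kl}$ may all depend on the sites, and $\Gamma$ carries no geometry.

A natural algebra of observables for such a system is the commutative resolvent algebra $\CR(\Omega)$ of the phase space $\Omega$. It was introduced in \cite{vN} as the classical counterpart of the resolvent algebra of Buchholz and Grundling \cite{BG}. Van Nuland and van de Ven proved that the dynamics of the finite subsystems converge to a one-parameter group of automorphisms of $\CR(\Omega)$ \cite[Theorem 14]{NV}, and that this group is strongly continuous on a nontrivial invariant subalgebra \cite[Theorem 21]{NV}.

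Their proof has two long parts. Finite systems are treated by induction on the number of interacting pairs. This involves a distinction between equal and unequal frequencies, a separation of centers of mass, a partition of unity and an approximation of the potentials. The thermodynamic limit is then taken in a Dyson series of iterated Poisson brackets, whose terms are counted using hypergraphs. That step needs bounds on all derivatives of the potentials, and at first covers only short times. Koot and van de Ven \cite{KV} later reached the thermodynamic limit through a classical Lieb--Robinson bound, assuming a metric on $\Gamma$ and spatial decay of the interaction.

We reprove both results, under weaker hypotheses, as Theorems \ref{thm:infinite} and \ref{thm:strong}. The idea is as follows. The free relative motions $s\mapsto q^0_k(s)-q^0_l(s)$ of two particles form a finite dimensional vector space. We add a point at infinity to this space, at which the force between the two particles is declared to be zero, and we let $K$ be the product of the resulting spheres over all pairs. Proposition \ref{prop:key} says that the deviation of the true motion from the free one is a continuous function on the compact space $K$. Both parts of the original proof are replaced by this statement:
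\begin{itemize}
\item Continuous functions on $K$ pull back to elements of $\CR(\Omega)$. Hence the algebra is stable.
\item Restricting the interaction to a finite set of sites amounts to setting all other coordinates of $K$ equal to $\infty$. Hence the thermodynamic limit exists, by uniform continuity.
\end{itemize}
The proof uses only textbook analysis, and no result about resolvent algebras.

Several ingredients have precedents. Lemma \ref{lem:ae} is a qualitative form of \cite[Lemma 7]{NV}, and it uses the rescaling argument from the second half of the proof given there. Its quantum analogue is the compactness of time-integrated potentials, see \cite{BG} and \cite[Lemma 2.1]{B}. Analyticity of free orbits and decay of time-integrated symbols are also used, in the quantum setting, by Kanda \cite[Sections 3 and 4]{K}. As in \cite{B}, we let the particles outside a finite region move freely, and Lemma \ref{lem:compare} is the classical version of the continuity statement in \cite[Lemma 3.3(iv)]{B}. Solving infinitely many Newton equations in integral form is a classical method \cite{L,LLL}, and the weighted norm we use is Bielecki's \cite{Bi}. What appears to be new is to solve these equations over $K$, so that one solution describes all initial conditions and all volumes.

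Section \ref{sec:prelim} fixes the setting. Section \ref{sec:finite} contains the fixed point argument and the result for finite subsystems. The thermodynamic limit is taken in Section \ref{sec:infinite}, and strong continuity is proved in Section \ref{sec:strong}. Section \ref{sec:discussion} comments on the scope of the method.

\section{Preliminaries}\label{sec:prelim}

\subsection{The phase space and its observables}
Let $\Gamma$ be a countable set. We write $\Lambda\Subset\Gamma$ for a finite subset, and $\lim_{\Lambda\nearrow\Gamma}$ for the limit of a net indexed by these subsets, ordered by inclusion. The phase space $\Omega$ consists of the finitely supported families $\omega=(p_k,q_k)_{k\in\Gamma}$ with $p_k,q_k\in\R^d$, and carries the $\ell^2$ inner product. The subspace of families supported in $\Lambda$ is $\Omega_\Lambda$, and $\pi_\Lambda$ is the orthogonal projection onto it. A map $L$ on $\Omega$ is \emph{local} if $L=L\circ\pi_\Lambda$ for some $\Lambda\Subset\Gamma$. Note that for $x\in\Omega$ the product $x\cdot y$ makes sense, as a finite sum, for every $y\in(\R^{2d})^\Gamma$.

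For a real inner product space $X$, the \emph{commutative resolvent algebra} $\CR(X)$ is the C*-algebra of bounded functions on $X$ generated by the resolvent functions
\[
h^\lambda_x(y)=\frac1{i\lambda-x\cdot y}\qquad(x\in X,\ \lambda\in\R\setminus\{0\}).
\]
It is unital, since $h^\lambda_0$ is constant. The algebras $\pi_\Lambda^*\CR(\Omega_\Lambda)$ increase with $\Lambda$ and together contain all generators of $\CR(\Omega)$, so their union is dense in it.

If $E$ is a finite dimensional real vector space, $\widehat E=E\cup\{\infty\}$ denotes its one-point compactification. Functions in $C_0(E)$ are extended continuously by the value $0$ at $\infty$. We need a single property of $\CR(\Omega)$.

\begin{lemma}\label{lem:SW}
Let $L_j:\Omega\to E_j$ $(j\in J)$ be local linear maps into finite dimensional spaces, and let $G:\prod_j\widehat E_j\to\mathbb C$ be continuous. Then $\omega\mapsto G((L_j\omega)_{j\in J})$ belongs to $\CR(\Omega)$.
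\end{lemma}
\begin{proof}
The functions $G$ for which this holds form a closed unital *-subalgebra of $C(\prod_j\widehat E_j)$. By the Stone--Weierstrass theorem it suffices to show that it separates points. Let $\xi_1,\dots,\xi_n$ be linear coordinates on some $E_j$, and consider the elements
\[
g=\prod_{a=1}^n\frac1{i-\xi_a},\qquad g_b=\frac{g}{i-\xi_b}\quad(b=1,\dots,n)
\]
of $C_0(E_j)$. Their compositions with $L_j$ are products of resolvent functions, so as functions of the $j$-th coordinate they lie in the subalgebra. They separate the points of $\widehat E_j$, because $g$ vanishes only at $\infty$ and $g_b/g$ determines $\xi_b$.
\end{proof}

\subsection{The local Hamiltonians}
Given constants $m_k,\nu_k>0$ and functions $V_{kl}:\R^d\to\R$, we put, for $\Lambda\Subset\Gamma$,
\[
H_\Lambda(p,q)=\sum_{k\in\Lambda}\left(\frac{\|p_k\|^2}{2m_k}+\frac{\nu_k\|q_k\|^2}{2}\right)+\sum_{k,l\in\Lambda}V_{kl}(q_k-q_l).
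\]
The following hypotheses are in force throughout. Here $\Lip$ denotes the Lipschitz constant.

\begin{assumption}\label{ass}\leavevmode
\begin{itemize}
\item[(i)] $V_{kl}(x)=V_{lk}(-x)$;
\item[(ii)] $V_{kl}$ is continuously differentiable and $\nabla V_{kl}$ vanishes at infinity;
\item[(iii)] $\sup_{k}\sum_{l\neq k}\big(\supnorm{\nabla V_{kl}}+\Lip(\nabla V_{kl})\big)<\infty$;
\item[(iv)] $\inf_k m_k\nu_k>0$.
\end{itemize}
\end{assumption}

\begin{remark}\label{rem:hyp}
The hypotheses of \cite[Assumption 1]{NV} are (i), (iv), $\sup_km_k\nu_k<\infty$, and
\begin{equation}\label{eq:NV}
V_{kl}\in C_0^\infty(\R^d),\qquad \supnorm{\partial^\beta V_{kl}}\le C_{kl}C^{|\beta|}\ \text{ for all }\beta,\qquad \sup_k\sum_lC_{kl}<\infty .
\end{equation}
They imply ours. Indeed, the bounds with $|\beta|=1,2$ give (iii). For (ii), let $V$ vanish at infinity and have a Lipschitz gradient. For a unit vector $e$ and $\delta>0$, the mean value theorem gives
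\[
|e\cdot\nabla V(x)|\le\delta^{-1}|V(x+\delta e)-V(x)|+\delta\Lip(\nabla V).
\]
Letting $x\to\infty$ and then $\delta\to0$ shows that $\nabla V$ vanishes at infinity.
\end{remark}

\subsection{The local dynamics}
Write $F_{kl}=-2\nabla V_{kl}$. For $\Lambda\Subset\Gamma$ we consider the equations
\begin{equation}\label{eq:motion}
m_k\dot q_k=p_k,\qquad \dot p_k=-\nu_kq_k+1_\Lambda(k)\sum_{l\in\Lambda\setminus\{k\}}F_{kl}(q_k-q_l)\qquad(k\in\Gamma).
\end{equation}
By (i), those with $k\in\Lambda$ are Hamilton's equations for $H_\Lambda$. They are globally Lipschitz, so they have unique global solutions and define a flow $\Phi^t_{H_\Lambda}$ on $\Omega_\Lambda$. Every other site is a free oscillator. Thus \eqref{eq:motion} defines a one-parameter group of bijections $\Phi^t_\Lambda:\Omega\to\Omega$.

\begin{definition}
For a bounded function $f$ on $\Omega$ we set $\alpha^t_\Lambda(f)=f\circ\Phi^t_\Lambda$.
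\end{definition}

The maps $\alpha^t_\Lambda$, $t\in\R$, form a group of isometric *-automorphisms of the algebra of all bounded functions. For $f\in\CR(\Omega_\Lambda)$ we have
\[
\alpha^t_\Lambda(f\circ\pi_\Lambda)=f\circ\Phi^t_{H_\Lambda}\circ\pi_\Lambda,
\]
so $\alpha^t_\Lambda$ extends the local time evolution of \cite{NV}. The choice $\Lambda=\emptyset$ gives the free dynamics.

\section{Dynamics of finite subsystems}\label{sec:finite}
We show that $\alpha^t_\Lambda$ preserves $\CR(\Omega)$. This follows from a formula for $\Phi^t_\Lambda$ that is valid for all $\Lambda$ at once.

\subsection{Free time evolution}
The free flow $\Phi^s_\emptyset(\omega)=(p^0(s),q^0(s))$ is linear and acts on each site separately. With $\theta_k=\sqrt{\nu_k/m_k}$, it is given by $p^0_k=m_k\dot q^0_k$ and
\[
q^0_k(s)=q_k\cos(\theta_ks)+\frac{p_k}{m_k\theta_k}\sin(\theta_ks).
\]
For $k\neq l$, let $\rho_{kl}(\omega)$ be the \emph{function} $s\mapsto q^0_k(s)-q^0_l(s)$. Then $\rho_{kl}$ is a local linear map from $\Omega$ onto a finite dimensional space $E_{kl}$ of real-analytic functions $\R\to\R^d$. We define
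\[
K=\prod_{k\neq l}\widehat E_{kl},\qquad \rho=(\rho_{kl})_{k\neq l}:\Omega\to K,
\]
where the product runs over ordered pairs. The space $K$ is compact, and it is metrizable because $\Gamma$ is countable. For $\Lambda\Subset\Gamma$ we define a continuous map $r\mapsto r^\Lambda$ of $K$ into itself by
\[
r^\Lambda_{kl}=\begin{cases}r_{kl}&\text{if }k,l\in\Lambda,\\ \infty&\text{otherwise.}\end{cases}
\]
The next lemma expresses that two free oscillators in large relative motion are far apart at almost all times.

\begin{lemma}\label{lem:ae}
Let $E$ be a finite dimensional space of real-analytic functions $\R\to\R^n$, and regard $\infty\in\widehat E$ as the constant function $\infty$. If $e_j\to e$ in $\widehat E$, then along a subsequence $e_j(s)\to e(s)$ in $\widehat{\R^n}$ for almost every $s$.
\end{lemma}
\begin{proof}
This is clear if $e\in E$, and also if $e_j=\infty$ infinitely often. Otherwise $\|e_j\|\to\infty$ for any norm on $E$, and along a subsequence $e_j/\|e_j\|$ converges to some nonzero $\bar e\in E$. Then $e_j(s)\to\infty$ whenever $\bar e(s)\neq0$. The zeros of $\bar e$ are isolated, since $\bar e$ is analytic.
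\end{proof}

\subsection{Interacting time evolution}

\begin{proposition}\label{prop:key}
There is a family $u=(u_k)_{k\in\Gamma}$ of continuous functions $u_k:\R\times K\to\R^{2d}$ such that
\begin{equation}\label{eq:key}
\Phi^t_\Lambda(\omega)=\Phi^t_\emptyset(\omega)+u\big(t,\rho(\omega)^\Lambda\big)\qquad(t\in\R,\ \omega\in\Omega,\ \Lambda\Subset\Gamma).
\end{equation}
Moreover, $\|u_k(t,r)\|\le M|t|$ for a constant $M$ independent of $k$, $t$ and $r$.
\end{proposition}
\begin{proof}
By (iii) and (iv) there are $c,\kappa>0$ such that, for all $k$,
\[
\sum_{l\neq k}\big(\supnorm{F_{kl}}+\Lip(F_{kl})\big)\le c,\qquad \frac1{m_k\theta_k}\le\kappa .
\]
Let $\mathcal B$ be the Banach space of families $v=(v_k)_{k\in\Gamma}$ of continuous functions $v_k:\R\times K\to\R^d$ with
\[
\|v\|_{\mathcal B}=\sup_{k,t,r}e^{-4\kappa c|t|}\|v_k(t,r)\|<\infty .
\]
We use the conventions $\infty+y=\infty$ and $F_{kl}(\infty)=0$. By (ii), they make $(z,y)\mapsto F_{kl}(z+y)$ continuous on $\widehat{\R^d}\times\R^d$. For $v\in\mathcal B$ define
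\begin{align}
F^v_k(s,r)&=\sum_{l\neq k}F_{kl}\big(r_{kl}(s)+v_k(s,r)-v_l(s,r)\big),\label{eq:force}\\
(Tv)_k(t,r)&=\frac1{m_k\theta_k}\int_0^t\sin\big(\theta_k(t-s)\big)\,F^v_k(s,r)\,ds.\label{eq:T}
\end{align}
The series \eqref{eq:force} converges uniformly. Its sum is bounded by $c$, and is continuous in $s$ for fixed $r$.

\emph{The function $(Tv)_k$ is continuous.} By uniform convergence it suffices to consider the contribution of a single $l$ to \eqref{eq:T}. Let $(t_j,r_j)\to(t,r)$. By Lemma \ref{lem:ae} there is a subsequence along which, for almost every $s$, the $l$-th term of \eqref{eq:force} at $(s,r_j)$ converges to its value at $(s,r)$. By dominated convergence, the integrals converge along this subsequence to the integral at $(t,r)$. Since every sequence tending to $(t,r)$ has such a subsequence, continuity follows.

\emph{The map $T$ is a contraction of $\mathcal B$.} We have $\|(Tv)_k(t,r)\|\le\kappa c|t|$, so $Tv\in\mathcal B$. For $v,v'\in\mathcal B$,
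\[
\|(Tv-Tv')_k(t,r)\|\le 2\kappa c\,\|v-v'\|_{\mathcal B}\int_0^{|t|}e^{4\kappa cs}\,ds\le\tfrac12e^{4\kappa c|t|}\|v-v'\|_{\mathcal B}.
\]

Let $v$ be the fixed point of $T$, and put
\[
w_k(t,r)=m_k\partial_tv_k(t,r)=\int_0^t\cos\big(\theta_k(t-s)\big)\,F^v_k(s,r)\,ds .
\]
The function $w_k$ is continuous by the argument used for $(Tv)_k$. We set $u_k=(w_k,v_k)$, which satisfies the stated bound with $M=c+\kappa c$.

\emph{Formula \eqref{eq:key} holds.} Differentiating once more gives $\partial_tw_k=-\nu_kv_k+F^v_k$. Take $r=\rho(\omega)^\Lambda$, and let $(p(t),q(t))$ be the right-hand side of \eqref{eq:key}. The argument of $F_{kl}$ in \eqref{eq:force} equals $q_k(s)-q_l(s)$ if $k,l\in\Lambda$, and equals $\infty$ otherwise. Hence $(p(t),q(t))$ solves \eqref{eq:motion} with initial value $\omega$. By uniqueness it is $\Phi^t_\Lambda(\omega)$.
\end{proof}

\begin{theorem}\label{thm:finite}
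For all $\Lambda\Subset\Gamma$ and $t\in\R$ we have $\alpha^t_\Lambda(\CR(\Omega))=\CR(\Omega)$.
\end{theorem}
\begin{proof}
By \eqref{eq:key},
\begin{equation}\label{eq:resolvent}
\alpha^t_\Lambda(h^\lambda_x)(\omega)=\frac1{i\lambda-\xi-x\cdot u(t,r^\Lambda)},\qquad\text{where }\xi=x\cdot\Phi^t_\emptyset(\omega),\quad r=\rho(\omega).
\end{equation}
The function $r\mapsto x\cdot u(t,r^\Lambda)$ is real, continuous and bounded. So the fraction, with value $0$ at $\xi=\infty$, is a continuous function of $(\xi,r)\in\widehat\R\times K$. As $\xi$ and the components of $r$ are local linear functions of $\omega$, Lemma \ref{lem:SW} gives $\alpha^t_\Lambda(h^\lambda_x)\in\CR(\Omega)$. Thus $\alpha^t_\Lambda$ maps $\CR(\Omega)$ into itself, and so does its inverse $\alpha^{-t}_\Lambda$.
\end{proof}

For $\Gamma=\Lambda$ this reads $(\Phi^t_{H_\Lambda})^*\CR(\Omega_\Lambda)=\CR(\Omega_\Lambda)$. In view of Remark \ref{rem:hyp}, it contains the finite dimensional result \cite[Theorem 13]{NV}.

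\section{Dynamics of the infinite system}\label{sec:infinite}
The following theorem contains \cite[Theorem 14]{NV}, where the limit is stated for local observables and fixed $t$.

\begin{theorem}\label{thm:infinite}
Let $\Gamma$ be countable, and let $m_k,\nu_k>0$ and $V_{kl}$ satisfy Assumption \ref{ass}. For every $f\in\CR(\Omega)$ the norm limit
\begin{equation}\label{eq:limit}
\alpha^t(f)=\lim_{\Lambda\nearrow\Gamma}\alpha^t_\Lambda(f)
\end{equation}
exists, uniformly for $t$ in bounded intervals. The maps $\alpha^t$ form a one-parameter group of *-automorphisms of $\CR(\Omega)$. Each $\alpha^t$ is the only *-automorphism satisfying \eqref{eq:limit} on all the subalgebras $\pi_{\Lambda_0}^*\CR(\Omega_{\Lambda_0})$, $\Lambda_0\Subset\Gamma$.
\end{theorem}
\begin{proof}
The function $a\mapsto(i\lambda-a)^{-1}$ on $\R$ has Lipschitz constant $\lambda^{-2}$. So \eqref{eq:resolvent} gives
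\begin{equation}\label{eq:cauchy}
\supnorm{\alpha^t_\Lambda(h^\lambda_x)-\alpha^t_{\Lambda'}(h^\lambda_x)}\le\lambda^{-2}\sup_{r\in K}\big|x\cdot u(t,r^\Lambda)-x\cdot u(t,r^{\Lambda'})\big| .
\end{equation}
Fix $\tau,\epsilon>0$. The function $x\cdot u$ is uniformly continuous on the compact product space $[-\tau,\tau]\times K$. Hence there is $\Lambda_\epsilon\Subset\Gamma$ such that
\[
|x\cdot u(t,r)-x\cdot u(t,r')|\le\epsilon
\]
whenever $|t|\le\tau$ and $r_{kl}=r'_{kl}$ for all distinct $k,l\in\Lambda_\epsilon$. For $\Lambda,\Lambda'\supseteq\Lambda_\epsilon$ and $|t|\le\tau$, the right-hand side of \eqref{eq:cauchy} is therefore at most $\lambda^{-2}\epsilon$.

This proves the asserted convergence for the generators $h^\lambda_x$. The functions for which it holds form a closed *-subalgebra, because the $\alpha^t_\Lambda$ are isometric *-homomorphisms. So it holds on all of $\CR(\Omega)$. The limit $\alpha^t$ is an isometric *-homomorphism, and it takes values in $\CR(\Omega)$ by Theorem \ref{thm:finite}. Furthermore,
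\[
\supnorm{\alpha^{t+s}_\Lambda(f)-\alpha^t(\alpha^s(f))}\le\supnorm{\alpha^s_\Lambda(f)-\alpha^s(f)}+\supnorm{(\alpha^t_\Lambda-\alpha^t)(\alpha^s(f))}\longrightarrow0 .
\]
Thus $\alpha^{t+s}=\alpha^t\alpha^s$. Since $\alpha^0$ is the identity, each $\alpha^t$ is invertible. Uniqueness follows from the density of $\bigcup_{\Lambda_0}\pi_{\Lambda_0}^*\CR(\Omega_{\Lambda_0})$.
\end{proof}

\section{Strong continuity}\label{sec:strong}
Following \cite{NV}, let $\mathfrak K$ be the unital C*-algebra generated by the functions $g\circ\pi_\Lambda$ with $\Lambda\Subset\Gamma$ and $g\in C_0(\Omega_\Lambda)$. It lies in $\CR(\Omega)$ by Lemma \ref{lem:SW}. We also put
\[
\mathfrak L=C^*\Big(\bigcup_{t\in\R}\alpha^t(\mathfrak K)\Big),\qquad
\mathfrak C=\Big\{f\in\CR(\Omega):\lim_{t\to0}\supnorm{\alpha^t(f)-f}=0\Big\}.
\]
Since $\alpha$ is a group of isometric *-automorphisms, $\mathfrak C$ is an invariant unital C*-subalgebra, and it is the largest one on which $\alpha$ is strongly continuous. The next lemma shows that membership of $\mathfrak C$ can be tested with the free dynamics.

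\begin{lemma}\label{lem:compare}
For every $f\in\CR(\Omega)$ we have $\lim_{t\to0}\supnorm{\alpha^t(f)-\alpha^t_\emptyset(f)}=0$.
\end{lemma}
\begin{proof}
The functions $f$ with this property form a closed *-subalgebra, so it suffices to treat $f=h^\lambda_x$. Proposition \ref{prop:key} gives
\[
\supnorm{\alpha^t_\Lambda(h^\lambda_x)-\alpha^t_\emptyset(h^\lambda_x)}\le\lambda^{-2}M|t|\sum_k\|x_k\|
\]
for all $\Lambda$, and this bound passes to the limit $\Lambda\nearrow\Gamma$.
\end{proof}

\begin{theorem}\label{thm:strong}
Under Assumption \ref{ass}, the group $\alpha$ restricts to a strongly continuous one-parameter group of *-automorphisms of $\mathfrak L$. That is, $(\mathfrak L,\alpha|_{\mathfrak L})$ is a C*-dynamical system.
\end{theorem}
\begin{proof}
The algebra $\mathfrak L$ is invariant by construction. For $g\in C_0(\Omega_\Lambda)$ we have $\alpha^t_\emptyset(g\circ\pi_\Lambda)=g\circ S_t\circ\pi_\Lambda$, where the linear maps $S_t=\Phi^t_\emptyset|_{\Omega_\Lambda}$ tend to the identity as $t\to0$. Hence $g\circ S_t\to g$ uniformly. For compactly supported $g$ this follows from uniform continuity, and in general by density. Lemma \ref{lem:compare} now gives $\mathfrak K\subseteq\mathfrak C$. As $\mathfrak C$ is an invariant C*-algebra, it contains $\mathfrak L$.
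\end{proof}

This completes the proof of the results of \cite{NV}. In \cite[Remark 22]{NV} it is observed that $\mathfrak C$ can be larger than $\mathfrak L$, and that it may be difficult to describe. The lemmas above give a description, which does not involve the potentials.

\begin{proposition}\label{prop:maximal}
The algebra $\mathfrak C$ is the closed linear span of the functions $G\circ L$, where $L:\Omega\to E$ is a local linear surjection whose kernel is invariant under the free flow, and $G\in C_0(E)$.
\end{proposition}
\begin{proof}
Call this closed span $\mathfrak D$. For $L$ as in the statement we have $L\circ\Phi^t_\emptyset=S_t\circ L$, with linear maps $S_t$ of $E$ that tend to the identity as $t\to0$. So $\mathfrak D\subseteq\mathfrak C$, as in the preceding proof.

For the converse, consider the averages
\[
A_\delta f(\omega)=\frac1\delta\int_0^\delta f(\Phi^s_\emptyset(\omega))\,ds\qquad(\delta>0).
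\]
A product of resolvent functions has the form $f=g\circ P$, with $P:\Omega\to\R^n$ local and linear, and $g\in C_0(\R^n)$. Let $L\omega$ be the function $s\mapsto P\Phi^s_\emptyset(\omega)$. Then $L$ is a local linear map with invariant kernel, onto a finite dimensional space $E$ of analytic functions. We have $A_\delta f=G\circ L$ with $G(e)=\delta^{-1}\int_0^\delta g(e(s))\,ds$, and $G\in C_0(E)$ by Lemma \ref{lem:ae} and dominated convergence. Such products span a dense subspace and $A_\delta$ is a linear contraction, so $A_\delta$ maps $\CR(\Omega)$ into $\mathfrak D$. If $f\in\mathfrak C$, then Lemma \ref{lem:compare} shows that $A_\delta f\to f$ uniformly as $\delta\to0$. Hence $f\in\mathfrak D$.
\end{proof}

\section{Discussion}\label{sec:discussion}
Each hypothesis has a distinct role in the proof. The decay of the forces makes the integral equation continuous at the points at infinity of $K$. The summability condition and the lower bound on $m_k\nu_k$ make it a contraction. Observables are never differentiated, which is why Lipschitz forces suffice. By contrast, the bounds \eqref{eq:NV} force every potential to be real-analytic. Theorems \ref{thm:infinite} and \ref{thm:strong} thus also cover infinite systems that \eqref{eq:NV} excludes, such as those with compactly supported potentials.

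The compactness argument gives no rate of convergence in \eqref{eq:limit}. For quantitative locality one needs propagation estimates such as those of \cite{KV}. Singular interactions, including the Coulomb potential, remain outside the scope of the method, since it requires bounded Lipschitz forces.

\end{document}
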